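\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{nota}[thm]{}
\numberwithin{equation}{section}
\newcommand{\link}{\operatorname{link}}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Linear inequalities for Stanley--Reisner rings with Serre's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear inequalities satisfied by the $h$-vectors of $d$-dimensional
Stanley--Reisner rings with Serre's condition $(S_r)$. Summing the inequalities
of Murai and Terai over links gives a system of $d$ inequalities, which implies
those of Goodarzi, Pournaki, Seyed Fakhari and Yassemi. For $r=2$, that is, for
normal simplicial complexes, we prove that this system is complete if and only
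if $d\le 6$. In this range, all large multiples of an integer vector satisfying
the system strictly are realized by normal complexes. We also find a new family
of inequalities, which fails for squarefree modules and shows that the system is
incomplete whenever $d\ge 6r-5$. The extremal complexes are built from iterated
homology covers of small graphs.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Delta$ be a $(d-1)$-dimensional simplicial complex with $h$-vector
$(h_0,\ldots,h_d)$, and let $k[\Delta]$ be its Stanley--Reisner ring over a
field $k$. Stanley characterized the $h$-vectors for which $k[\Delta]$ can be
Cohen--Macaulay: they are the $M$-vectors \cite{St}. The same question for
Serre's conditions $(S_r)$, $2\le r<d$, is open. The first case is of independent
combinatorial interest, since $(S_2)$ says that $\Delta$ is \emph{normal}: all
its links of positive dimension are connected.

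We recall what is known. Murai and Terai \cite{MT} proved that $(S_r)$ forces
$(h_0,\ldots,h_r)$ to be an $M$-vector and $h_r+\cdots+h_d$ to be nonnegative.
Goodarzi, Pournaki, Seyed Fakhari and Yassemi \cite{GPSY} extended the latter
inequality to
\begin{equation}\label{eq:GPSY}
 \sum_{s=0}^{d-r}\binom{i+s}{i}h_{r+s}\ge 0\qquad(0\le i\le r),
\end{equation}
and asked whether these conditions are sufficient. Dao, Ma and Varbaro
\cite{DMV} extended the results of \cite{MT} to graded algebras with mild
singularities. For $d=3$, normal complexes are the connected Buchsbaum
complexes, and their $h$-vectors were characterized by Murai \cite{Mu}. The
linear conditions in his theorem are $h_1\ge0$, $h_2\ge0$ and $h_2+3h_3\ge0$.

This paper treats the linear part of the characterization problem. Since $(S_r)$
passes to links, the inequality $h_r\ge0$ can be summed over the links of all
faces of a given size. Together with the inequalities for $\Delta$ itself, this
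gives
\begin{equation}\label{eq:system}
 h_1,\ldots,h_{r-1}\ge0,\qquad
 \sum_{s=0}^{x}\binom{x}{s}\frac{h_{r+s}}{\binom{d}{r+s}}\ge0
 \quad(0\le x\le d-r).
\end{equation}
Summation over links is a familiar device; see \cite{HN,Sw}, and \cite{TY} for
Buchsbaum complexes. For $r=d$ the system \eqref{eq:system} is the linear part
of Stanley's theorem, and for $(d,r)=(3,2)$ it is the linear part of Murai's. We
call it \emph{complete} if it implies every linear inequality that holds for all
$(d-1)$-dimensional $(S_r)$ complexes. We have three aims:
\begin{description}
\item[(I)] To describe the cone defined by \eqref{eq:system}.
\item[(II)] To find linear inequalities that do not follow from
\eqref{eq:system}.
\item[(III)] To decide, for every $d$, whether \eqref{eq:system} is complete for
normal complexes.
\end{description}

Section 1 fixes notation. In Section 2 we compute the extreme rays of
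\eqref{eq:system} and show that it implies \eqref{eq:GPSY}. For $r=2$, every
extreme ray comes from a squarefree module satisfying $(S_2)$. Thus no further
linear inequality can be proved by an argument that applies to all such modules.

In Section 3 we show that complexes nevertheless obey further inequalities.

\medskip\noindent\textbf{Theorem \ref{New}.}
\emph{If $\Delta$ is a normal complex of dimension $d-1$ and $1\le t\le d-1$,
then}
\[
 2f_{d-2}\le f_{t-1}+(2d-t-1)f_{d-1}.
\]

\noindent
It follows that \eqref{eq:system} is incomplete for every $r\ge2$ and
$d\ge 6r-5$ (Corollary \ref{Incomplete}).

In Section 4 we construct normal complexes from a graph with $d$ edges by taking
its homology cover twice. Their face numbers are governed by the numbers of tree
components of subgraphs (Theorem \ref{Cover}). Encoding complexes by
edge-colored graphs is classical \cite{FGG}. Finite groups and covers with
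intersection properties of the kind that we need were constructed, in much
greater generality, by Otto \cite{Ot} and by Auinger, Bitterlich and Otto
\cite{ABO}. Our case has a short direct proof.

In Section 5 we see that the obstruction and the construction match: every
extreme ray that Theorem \ref{New} does not exclude is a limit of rays spanned
by normal complexes. This gives the main result.

\medskip\noindent\textbf{Theorem \ref{Main} and Corollary \ref{Realize}.}
\emph{For normal complexes of dimension $d-1$, the system \eqref{eq:system} is
complete if and only if $d\le6$. If $d\le6$ and $(h_1,\ldots,h_d)\in\Z^d$
satisfies it strictly, then $(1,Nh_1,\ldots,Nh_d)$ is the $h$-vector of a normal
complex for all sufficiently large $N$.}

\medskip
For $d\ge7$ we decide which extreme rays of \eqref{eq:system} survive, but we do
not obtain a full list of inequalities. For $r\ge3$ we do not determine the
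exact dimension at which completeness fails.

\section{Preliminaries}

Throughout, $2\le r\le d$, and $\Delta$ is a pure complex of dimension $d-1$. We
write $[d]=\{1,\ldots,d\}$. See \cite{St} for background.

\begin{nota}[\textbf{Faces and links}]
The faces of cardinality $d$ and $d-1$ are called \emph{facets} and
\emph{ridges}. The number of faces of cardinality $x$ is $f_{x-1}$, so
$f_{-1}=1$. The link of a face $G$ is
$\link G=\{H\in\Delta \mid H\cap G=\emptyset,\ H\cup G\in\Delta\}$.
\end{nota}

\begin{nota}[\textbf{Normalized face numbers}]
The $h$-vector is defined by $f_{x-1}=\sum_{i\le x}\binom{d-i}{x-i}h_i$. For
$0\le x\le d$ put
\[
 \varphi_\Delta(x)=\frac{f_{x-1}}{\binom dx}
 =\sum_{i=0}^{x}\binom xi\frac{h_i}{\binom di},
 \qquad u_\Delta(x)=\varphi_\Delta(x)-1 .
\]
Let $\mathcal V$ be the space of real functions on $\{0,\ldots,d\}$ that vanish
at $0$. We identify $(h_1,\ldots,h_d)\in\mathbb R^d$ with the function
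$u(x)=\sum_{i\ge1}\binom xi h_i/\binom di$ in $\mathcal V$. If
$Du(x)=u(x+1)-u(x)$, then
\begin{equation}\label{eq:diff}
 D^iu(x)=\sum_{s=0}^x\binom xs\frac{h_{i+s}}{\binom d{i+s}}
 \qquad(i\ge1,\ x+i\le d).
\end{equation}
\end{nota}

\begin{nota}[\textbf{Serre's condition}]\label{Serre}
The ring $k[\Delta]$ satisfies $(S_r)$ if and only if
$\widetilde H_i(\link G;k)=0$ for all faces $G$, including $\emptyset$, and all
$i<\min\{r-1,\dim\link G\}$; see \cite{MT}. We then call $\Delta$ an $(S_r)$
complex. Links of $(S_r)$ complexes are $(S_r)$ complexes, and $(S_r)$ implies
$(S_2)$.

The $(S_2)$ complexes are the normal ones, whatever the field. By induction on
the dimension, normality is equivalent to the following condition: any two
facets containing a face $G$ are joined by a sequence of facets containing $G$
in which consecutive facets share a ridge.
\end{nota}

We use the following part of the main theorem of \cite{MT}.

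\begin{thm}[\textbf{Murai--Terai}]\label{MT}
An $(S_r)$ complex of dimension at least $r-1$ has $h_0,\ldots,h_r\ge0$.
\end{thm}

\section{Inequalities coming from links}

We begin with the two cones that we wish to compare.

\begin{defn}
Let $\mathcal H_{d,r}\subseteq\mathcal V$ be the closed convex cone spanned by
the functions $u_\Delta$, where $\Delta$ runs over the $(d-1)$-dimensional
$(S_r)$ complexes. Let
\[
 \mathcal K_{d,r}=\{u\in\mathcal V\mid D^iu(0)\ge0\ (1\le i<r),\quad
 D^ru(x)\ge0\ (0\le x\le d-r)\}.
\]
\end{defn}

By \eqref{eq:diff}, $\mathcal K_{d,r}$ is the cone defined by \eqref{eq:system}.
In particular, $\mathcal K_{d,2}$ consists of the nondecreasing convex functions
in $\mathcal V$.

\begin{prop}\label{Links}
$\mathcal H_{d,r}\subseteq\mathcal K_{d,r}$.
\end{prop}

\begin{proof}
Let $\Delta$ be an $(S_r)$ complex. Theorem \ref{MT} gives $D^iu_\Delta(0)\ge0$
for $i<r$. Fix $x\le d-r$. Counting pairs of nested faces, we obtain
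\[
 \sum_{|G|=x}f_{y-1}(\link G)=\binom{x+y}{x}f_{x+y-1}(\Delta).
\]
Division by $\binom{d-x}{y}$ turns this into
$\sum_{|G|=x}\varphi_{\link G}(y)=\binom dx\varphi_\Delta(x+y)$. Taking the
$r$th difference at $y=0$ gives
\[
 \sum_{|G|=x}h_r(\link G)=\binom{d-x}{r}\binom dx D^ru_\Delta(x).
\]
The left side is nonnegative by Theorem \ref{MT}.
\end{proof}

For $r-1\le t\le d-1$ define
\[
 w_{r,t}(x)=
 \begin{cases}
 0&(x\le t),\\[1mm]
 \binom{x-t+r-2}{r-1}&(x>t).
 \end{cases}
\]
For $0\le t\le d-1$ we also write $w_t(x)=\max\{x-t,0\}$, so that $w_t=w_{2,t}$
when $t\ge1$.

\begin{lemma}\label{Rays}
The cone $\mathcal K_{d,r}$ is simplicial. Its extreme rays are spanned by the
functions $\binom xi$ $(1\le i<r)$ and $w_{r,t}$ $(r-1\le t\le d-1)$. In
particular, the extreme rays of $\mathcal K_{d,2}$ are spanned by
$w_0,\ldots,w_{d-1}$.
\end{lemma}

\begin{proof}
The $d$ linear forms defining $\mathcal K_{d,r}$ determine $u$, so they form a
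basis of $\mathcal V^*$. By Pascal's rule, $D^rw_{r,t}(x)$ is $1$ at $x=t-r+1$
and $0$ elsewhere. Also, $D^iw_{r,t}(0)=0$ for $i<r$, because $w_{r,t}$ vanishes
on $\{0,\ldots,r-1\}$. Hence the listed functions form the dual basis.
\end{proof}

\begin{cor}
The system \eqref{eq:system} implies \eqref{eq:GPSY}.
\end{cor}

\begin{proof}
It suffices to check the extreme rays. On $\binom x{i'}$ with $i'<r$, the left
side of \eqref{eq:GPSY} vanishes. For $w_{r,t}$ put $j=t-r+1$. Binomial
inversion in \eqref{eq:diff} gives $h_{r+s}=(-1)^{s-j}\binom sj\binom d{r+s}$.
The left side of \eqref{eq:GPSY} is therefore
\[
 \binom{i+j}{j}\sum_{p\ge0}(-1)^p\binom{i+j+p}{p}\binom{d}{d-r-j-p},
\]
which is $\binom{i+j}{j}$ times the coefficient of $z^{d-r-j}$ in
$(1+z)^{d-i-j-1}$. The exponent $d-i-j-1$ is nonnegative unless $i=r$ and
$j=d-r$. In that case the coefficient is $1$.
\end{proof}

The next proposition shows that $\mathcal H_{d,r}$ records all linear
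inequalities, homogeneous or not, and describes the actual $h$-vectors far from
its boundary.

\begin{prop}\label{Semigroup}
The following statements hold.
\begin{enumerate}
\item The functions $u_\Delta$ of $(d-1)$-dimensional $(S_r)$ complexes form a
semigroup under addition.
\item Let $\lambda\in\mathcal V^*$ and $c\in\mathbb R$. Then
$\lambda(u_\Delta)+c\ge0$ for all such complexes if and only if $c\ge0$ and
$\lambda\ge0$ on $\mathcal H_{d,r}$. Hence \eqref{eq:system} is complete if and
only if $\mathcal H_{d,r}=\mathcal K_{d,r}$.
\item If $h=(h_1,\ldots,h_d)\in\Z^d$ lies in the interior of
$\mathcal H_{d,r}$, then $(1,Nh_1,\ldots,Nh_d)$ is the $h$-vector of an $(S_r)$
complex for all sufficiently large $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Glue disjoint copies of $\Delta_1$ and $\Delta_2$ along one facet $F$, and
call the result $\Delta$. Then $u_\Delta=u_{\Delta_1}+u_{\Delta_2}$. If
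$G\subsetneq F$, the link of $G$ is the union of its links in $\Delta_1$ and
$\Delta_2$, and these meet in a nonempty simplex. Its reduced homology is thus
the direct sum of theirs. All other links are unchanged, so $\Delta$ satisfies
$(S_r)$.

(2) The simplex has $u_\Delta=0$, which forces $c\ge0$. By (1), the inequality
holds for all positive integer multiples of $u_\Delta$, which forces
$\lambda(u_\Delta)\ge0$. The converse is clear.

(3) A union of $i+1$ facets of the boundary of a $d$-simplex is shellable. It
has $h_0=\cdots=h_i=1$, and its remaining $h$-numbers vanish. Hence the
semigroup in (1) generates the group $\Z^d$.

Choose elements $g_1,\ldots,g_p$ of the semigroup that generate $\Z^d$ and span
a cone with $h$ in its interior. Write $h=\sum c_ig_i$ with real $c_i>0$. The
lattice vectors $Nh-\sum\lfloor Nc_i\rfloor g_i$ range over a finite set, so
they are integer combinations of the $g_i$ with bounded coefficients. For large
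$N$, therefore, $Nh$ is a nonnegative integer combination of the $g_i$.
\end{proof}

\begin{exam}[\textbf{Squarefree modules}]\label{Modules}
Let $k$ be infinite, let $P=k[X_1,\ldots,X_d]$, and let $0\le t\le d-1$. Choose
a $t\times d$ matrix $(a_{ji})$ over $k$ in which any $t$ columns are
independent. Let $M$ be the kernel of the $\Z^d$-graded map
\[
 \bigoplus_{i=1}^dP(-e_i)\longrightarrow P^t
\]
with matrix $(a_{ji}X_i)$. It is a squarefree module. Being a second syzygy, it
satisfies $(S_2)$.

In a multidegree with support $S$, the dimension of $M$ is that of the space of
relations among the columns in $S$, namely $w_t(|S|)$. Thus the Hilbert series
of $M$ is
\[
 \sum_{x=0}^d\binom dx w_t(x)\Bigl(\frac z{1-z}\Bigr)^x .
\]
The Hilbert series of $k[\Delta]$ has the same form, with $\varphi_\Delta$ in
place of $w_t$. In this sense every extreme ray of $\mathcal K_{d,2}$ is
realized by a squarefree $(S_2)$ module.
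\end{exam}

\section{Faces contained in a single facet}

A facet of a normal complex that shares few ridges with other facets must have
small faces lying in no other facet. This observation gives the new
inequalities.

\begin{thm}\label{New}
If $\Delta$ is a normal complex of dimension $d-1$ and $1\le t\le d-1$, then
\begin{equation}\label{eq:new}
 2f_{d-2}\le f_{t-1}+(2d-t-1)f_{d-1}.
\end{equation}
\end{thm}

\begin{proof}
For a facet $F$, let $R(F)$ be the set of vertices $v\in F$ such that
$F\setminus\{v\}$ lies in another facet. Put $\rho(F)=|R(F)|$.

Suppose that $R(F)\subseteq G\subseteq F$. We claim that $F$ is the only facet
containing $G$. Otherwise, by \ref{Serre}, another facet containing $G$ shares a
ridge $F\setminus\{v\}$ with $F$. Then $v\in R(F)$ and $v\notin G$, a
contradiction.

If $\rho=\rho(F)\le t$, the number of such faces $G$ of cardinality $t$ is
$\binom{d-\rho}{t-\rho}$. This is at least $t+1-\rho$, because $d\ge t+1$. If
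$\rho>t$, then $t+1-\rho\le0$. By the claim, the faces obtained from different
facets are different. Hence
\begin{equation}\label{eq:private}
 f_{t-1}\ge\sum_F\bigl(t+1-\rho(F)\bigr).
\end{equation}

For a ridge $E$, let $\deg E\ge1$ be the number of facets containing it. Then
\[
 \sum_F\rho(F)=\sum_{\deg E\ge2}\deg E\le2\sum_E(\deg E-1)
 =2(df_{d-1}-f_{d-2}).
\]
Substituting this in \eqref{eq:private} proves \eqref{eq:new}.
\end{proof}

By Proposition \ref{Semigroup}(2), it follows that the linear form
\begin{equation}\label{eq:lambda}
 \lambda_t(u)=\binom dt u(t)+(2d-t-1)\,u(d)-2d\,u(d-1)
\end{equation}
is nonnegative on $\mathcal H_{d,r}$ for every $r\ge2$.

\begin{cor}\label{Incomplete}
If $w_{r,t}\in\mathcal H_{d,r}$, then
\begin{equation}\label{eq:ray}
 (t+1)(d-t+r-2)\le2d(r-1).
\end{equation}
In particular, $\mathcal H_{d,r}\ne\mathcal K_{d,r}$ whenever $d\ge6r-5$.
\end{cor}

\begin{proof}
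Put $w=w_{r,t}$ and $p=d-t+r-2$. Then $w(t)=0$, $w(d)>0$ and
$w(d-1)/w(d)=(p-r+1)/p$. Thus $\lambda_t(w)\ge0$ says that
$(2d-t-1)p\ge2d(p-r+1)$, which is \eqref{eq:ray}.

Now let $d\ge6r-5$ and $t=4r-5$. Then $r-1\le t\le d-1$, and \eqref{eq:ray}
reduces to $d\le6r-6$. So $w_{r,t}$ lies in $\mathcal K_{d,r}$ but not in
$\mathcal H_{d,r}$.
\end{proof}

\begin{exam}
Let $d=7$ and $N\ge16$. The vector
\[
 h=(1,\ N,\ N,\ 0,\ 350N,\ -630N,\ 420N,\ -100N)
\]
satisfies \eqref{eq:system} and \eqref{eq:GPSY} for $r=2$, and $(1,N,N)$ is an
$M$-vector. However, $h$ is not the $h$-vector of a normal complex.
\end{exam}

\begin{proof}
The function $w_3$ corresponds to $(0,0,0,35,-63,42,-10)$. Hence $h$ corresponds
to $N\bigl(\frac17x+\frac1{21}\binom x2+10w_3\bigr)$, which lies in
$\mathcal K_{7,2}$. On the other hand, $f_2=35+20N$, $f_5=7+221N$ and
$f_6=1+42N$. Thus $f_2+10f_6-2f_5=31-2N<0$, which violates \eqref{eq:new} for
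$t=3$.
\end{proof}

\section{Normal complexes from covers of graphs}

In this section graphs are finite and may have loops and parallel edges. A loop
and a pair of parallel edges count as cycles, and an isolated node counts as a
tree. We speak of the \emph{nodes} of a graph, to distinguish them from the
vertices of a complex.

Let $\Gamma$ be a graph with edge set $[d]$. For $S\subseteq[d]$, let $\tau(S)$
be the number of components of $\Gamma-S$ that are trees. Put
\[
 \tau_\Gamma(x)=\binom dx^{-1}\sum_{|S|=x}\tau(S).
\]

\begin{thm}\label{Cover}
Let $\Gamma$ be a connected graph with $d$ edges that contains a cycle but no
two node-disjoint cycles. Then $\tau_\Gamma\in\mathcal H_{d,2}$.
\end{thm}

We need two lemmas on covers. Fix an integer $m\ge2$. All chains have
coefficients in $\Z/m$, and edges are oriented arbitrarily.

\begin{defn}[\textbf{Homology cover}]
Let $\Lambda$ be a connected graph with a base node $a_0$. The nodes of
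$\Lambda'$ are the $1$-chains $z$ of $\Lambda$ such that $\partial z=a-a_0$ for
some node $a$. This node is unique, and we denote it by $\pi(z)$. For each edge
$e$ of $\Lambda$ with tail $\pi(z)$, the graph $\Lambda'$ has an edge from $z$
to $z+e$ lying over $e$.
\end{defn}

The map $\pi\colon\Lambda'\to\Lambda$ is a covering. If a walk in $\Lambda'$
leads from $z$ to $z'$, then $z'-z$ is the chain of the projected walk.

\begin{lemma}\label{Chain}
Let $z,z'$ be nodes of $\Lambda'$, let $H$ be a subgraph of $\Lambda$ containing
$\pi(z)$, and let $K$ be the component of $\pi(z)$ in $H$.
\begin{enumerate}
\item If $z'-z$ is supported on $H$, then $\pi(z')\in K$.
\item If, in addition, all other components of $H$ are trees, then $z$ and $z'$
lie in the same component of $\pi^{-1}(K)$.
\item Every component of $\pi^{-1}(K)$ covers $K$ with degree $m^{b_1(K)}$.
Also, $\Lambda'$ is connected.
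\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\partial(z'-z)=\pi(z')-\pi(z)$. The coefficients of this boundary
on the nodes of $K$ sum to zero in $\Z/m$. Hence $\pi(z')\in K$.

(2) The restriction of $z'-z$ to any other component of $H$ is a $1$-cycle in a
tree, so it vanishes. Thus $z'-z$ is supported on $K$. It differs from the chain
of a walk in $K$ from $\pi(z)$ to $\pi(z')$ by an element of $H_1(K;\Z/m)$.
Every such element is the chain of a closed walk in $K$ at $\pi(z)$. So $z'-z$
is the chain of a walk in $K$ starting at $\pi(z)$, and the lift of this walk
leads from $z$ to $z'$.

(3) By (2), the nodes over $\pi(z)$ in the component of $z$ form the coset
$z+H_1(K;\Z/m)$. Connectedness follows from (2) with $H=\Lambda$.
\end{proof}

Now let $\Gamma$ be as in Theorem \ref{Cover}, and form the covers
\[
 \Gamma''=(\Gamma')'\longrightarrow\Gamma'\longrightarrow\Gamma .
\]
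The \emph{color} of an edge of $\Gamma'$ or $\Gamma''$ is its image in $[d]$.
Let $\Lambda$ be any of these three graphs. We write $\Lambda-S$ for the graph
obtained by deleting all edges with colors in $S$, and $\Lambda_S(y)$ for the
component of a node $y$ in $\Lambda-S$. We abbreviate $\Lambda_{\{v\}}$ to
$\Lambda_v$.

\begin{lemma}[\textbf{Intersection property}]\label{Intersection}
Let $y,z$ be nodes of $\Gamma''$ and let $S\subseteq[d]$. If $z\in\Gamma''_v(y)$
for every $v\in S$, then $z\in\Gamma''_S(y)$.
\end{lemma}

\begin{proof}
For $S=\emptyset$ this is the connectedness of $\Gamma''$, so let
$S\ne\emptyset$. Let $y'$ and $a$ be the images of $y$ in $\Gamma'$ and
$\Gamma$, and put $K=\Gamma_S(a)$. Let $U$ be the set of nodes of $\Gamma'$ that
lie in $\Gamma'_v(y')$ for all $v\in S$. It is a union of node sets of
components of $\Gamma'-S$. Let $H$ be the union of these components.

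\medskip\noindent\textbf{Claim.} \emph{Either $H$ is connected or $H$ is a
forest.}

\medskip
Let $q\in U$. For each $v\in S$, the chain $q-y'$ of $\Gamma$ is the chain of a
walk avoiding the edge $v$. So it is supported on $\Gamma-S$. By Lemma
\ref{Chain}(1), $q$ lies over $K$. Hence every component of $H$ is a cover of
$K$.

If $K$ is a tree, it follows that $H$ is a forest. If $K$ contains a cycle, then
all other components of $\Gamma-S$ are trees, by the hypothesis on $\Gamma$.
Lemma \ref{Chain}(2) then gives $q\in\Gamma'_S(y')$, so $H$ is connected. This
proves the claim.

Now consider the chain $z-y$ of $\Gamma'$. For each $v\in S$, it is the chain of
a walk in $\Gamma'_v(y')$. Thus every edge in its support has both ends in $U$
and has a color outside $S$. In other words, $z-y$ is supported on $H$. By the
claim, Lemma \ref{Chain}(2) applies to the cover $\Gamma''\to\Gamma'$. It shows
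that $y$ and $z$ are joined by a walk lying over $H$, and this walk uses no
color in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cover}]
Define a complex $\Delta_m$ as follows. Its vertices of color $v\in[d]$ are the
pairs $(v,C)$, where $C$ is a component of $\Gamma''-\{v\}$. Its facets are the
sets
\[
 F_y=\{(v,\Gamma''_v(y))\mid v\in[d]\},
\]
where $y$ runs over the nodes of $\Gamma''$. It is pure of dimension $d-1$.

By Lemma \ref{Intersection}, $F_y$ and $F_z$ have the same vertices of all
colors in $S$ if and only if $z\in\Gamma''_S(y)$. Consequently the faces with
color set $S$ correspond bijectively to the components of $\Gamma''-S$. The
facets containing such a face correspond to the nodes of its component. If $y$
and $z$ are joined by an edge of color $v$, then $F_y$ and $F_z$ agree in all
colors other than $v$. So the condition in \ref{Serre} holds, and $\Delta_m$ is
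normal.

Let $N$ be the degree of $\Gamma''\to\Gamma$. Since $\Gamma$ contains a cycle,
$N\ge m$. Over each tree component of $\Gamma-S$ lie exactly $N$ components of
$\Gamma''-S$. At most one component of $\Gamma-S$ is not a tree. By Lemma
\ref{Chain}(3), each component of $\Gamma'-S$ lying over it has degree at least
$m$, and hence so does each component of $\Gamma''-S$ lying over it. Therefore
the number of faces with color set $S$ is between $N\tau(S)$ and
$N(\tau(S)+1/m)$.

Averaging over the sets $S$ of cardinality $x$, we obtain
\[
 \left|\frac{u_{\Delta_m}(x)}{N}-\tau_\Gamma(x)\right|\le\frac1m
 \qquad(0\le x\le d).
\]
Letting $m\to\infty$ proves the theorem.
\end{proof}

As a first application, Theorem \ref{New} is asymptotically sharp in the
smallest dimension where it gives something new.

\begin{exam}
Let $7\le d\le12$, and let $\Gamma$ be obtained from $K_4$ by subdividing $d-6$
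of its edges once each. Then $\tau_\Gamma\in\mathcal H_{d,2}$,
$\tau_\Gamma(2)>0$ and $\lambda_2(\tau_\Gamma)=0$.
\end{exam}

\begin{proof}
Theorem \ref{Cover} applies to $\Gamma$, which has $d-2$ nodes. We have
$\tau_\Gamma(d)=d-2$ and $\tau_\Gamma(d-1)=d-3$. Deleting both halves of a
subdivided edge creates exactly one tree component. Deleting any other two edges
leaves a connected graph with a cycle. Hence $\binom d2\tau_\Gamma(2)=d-6$, and
\[
 \lambda_2(\tau_\Gamma)=(d-6)+(2d-3)(d-2)-2d(d-3)=0.\qedhere
\]
\end{proof}

\section{The cone of normal complexes}

It remains to find graphs for the rays that Corollary \ref{Incomplete} allows.

\begin{lemma}\label{Uniform}
Let $\Gamma$ have $d$ edges and $d-t$ nodes. If $\tau(S)=0$ whenever $|S|=t$,
then $\tau_\Gamma=w_t$.
\end{lemma}

\begin{proof}
Let $|S|=t$. Then $\Gamma-S$ has equally many nodes and edges and has no tree
component. So each of its components contains exactly one cycle.

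If $|S|\le t$, then $\Gamma-S$ contains a spanning subgraph of this kind, and
$\tau(S)=0$. If $|S|\ge t$, then $\Gamma-S$ is contained in one, so each of its
components has at most one cycle. In that case $\tau(S)$ is the number of nodes
minus the number of edges, which is $(d-t)-(d-|S|)=|S|-t$.
\end{proof}

The hypothesis of Lemma \ref{Uniform} says that the bicircular matroid of
$\Gamma$ is uniform. The graphs used below are the familiar representations of
uniform matroids as bicircular matroids; compare Matthews \cite{Ma}. By
contrast, Example \ref{Modules} needs only a linear representation, which always
exists over an infinite field.

\begin{thm}\label{Main}
Let $d\ge2$ and $0\le t\le d-1$. The following conditions are equivalent:
\begin{enumerate}
\item $w_t\in\mathcal H_{d,2}$.
\item $(t+1)(d-t)\le2d$.
\item $t\in\{0,1,d-2,d-1\}$, or $(d,t)\in\{(5,2),(6,2),(6,3)\}$.
\end{enumerate}
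Consequently, $\mathcal H_{d,2}=\mathcal K_{d,2}$ if and only if $d\le6$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: For $t=0$ this is trivial. For $t\ge1$ it is
\eqref{eq:ray} with $r=2$.

$(2)\Rightarrow(3)$: Condition (2) can be rewritten as $(t-1)(d-t-2)\le2$. If
$2\le t\le d-3$, both factors are positive. They must then be $(1,1)$, $(1,2)$
or $(2,1)$, which gives the three listed pairs.

$(3)\Rightarrow(1)$: Choose $\Gamma$ from the following table.
\[
\begin{array}{l|l}
\text{case}&\Gamma\\ \hline
t=0&\text{a cycle of length }d\\
t=1,\ d\ge3&\text{two nodes joined by three internally disjoint paths}\\
&\text{of total length }d\\
t=d-2&\text{two nodes joined by }d\text{ parallel edges}\\
t=d-1&\text{one node with }d\text{ loops}\\
(d,t)=(5,2)&\text{a triangle with two edges doubled}\\
(d,t)=(6,3)&\text{a triangle with all three edges doubled}\\
(d,t)=(6,2)&K_4
\end{array}
\]
Each of these graphs is connected, has $d$ edges and $d-t$ nodes, and contains a
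cycle but no two node-disjoint cycles.

Each remains connected after any $t$ edges are deleted. This is clear in the
first four rows. In the next two, a disconnected spanning subgraph has at most
two edges, whereas three edges remain. In the last, a disconnected spanning
subgraph has at most three edges, whereas four remain.

The remaining graph has $d-t$ nodes and $d-t$ edges, so it is not a tree. Lemma
\ref{Uniform} gives $\tau_\Gamma=w_t$, and Theorem \ref{Cover} gives (1).

Finally, if $d\le6$, every $t$ satisfies (3). So
$\mathcal H_{d,2}=\mathcal K_{d,2}$ by Proposition \ref{Links} and Lemma
\ref{Rays}. If $d\ge7$, then $t=2$ does not satisfy (3), and
$w_2\in\mathcal K_{d,2}\setminus\mathcal H_{d,2}$.
\end{proof}

\begin{exam}[\textbf{Five-dimensional normal complexes}]
For $d=6$, every linear inequality valid for the $h$-vectors of all normal
complexes is a nonnegative combination of $h_0\ge0$ and
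\begin{gather*}
 h_1\ge0,\qquad h_2\ge0,\qquad 4h_2+3h_3\ge0,\qquad 2h_2+3h_3+2h_4\ge0,\\
 4h_2+9h_3+12h_4+10h_5\ge0,\qquad h_2+3h_3+6h_4+10h_5+15h_6\ge0.
\end{gather*}
None of these can be omitted.
\end{exam}

\begin{cor}\label{Realize}
Let $d\ge2$. The following conditions are equivalent:
\begin{enumerate}
\item For every $(h_1,\ldots,h_d)\in\Z^d$ satisfying \eqref{eq:system} strictly
with $r=2$, the vector $(1,Nh_1,\ldots,Nh_d)$ is the $h$-vector of a normal
complex for all sufficiently large $N$.
\item $d\le6$.
\end{enumerate}
\end{cor}

\begin{proof}
If $d\le6$, combine Theorem \ref{Main} with Proposition \ref{Semigroup}(3).

Let $d\ge7$. The closed cone $\mathcal H_{d,2}$ is a proper subset of the
full-dimensional cone $\mathcal K_{d,2}$. The part of the interior of
$\mathcal K_{d,2}$ lying outside $\mathcal H_{d,2}$ is therefore a nonempty open
cone, and it contains an integer vector. No positive multiple of this vector
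comes from a normal complex.
\end{proof}

\end{document}
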